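\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\len}{\operatorname{len}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\begin{center}
\textbf{ABELIAN COVERS OF ALMOST EVERY GENUS MISS\\
THE ASYMPTOTIC BOUND FOR RATIONAL POINTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1.0cm

\section{Introduction}

Let $q=p^f$ with $p$ prime. This paper shows that abelian covers of a curve over $\F_q$ approach the optimal number of rational points only in a very thin set of genera. For covers of the line over a large field, it also finds how many points are possible in a typical genus.

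Curves will be smooth, projective and geometrically irreducible over $\F_q$, and an abelian cover is one that is Galois over $\F_q$ with abelian group. Write $N_Y(g)$ for the largest number of $\F_q$-points on a genus $g$ abelian cover of a curve $Y$, with $N_Y(g)=0$ if there is no such cover. Write $m_q(g)$ for the largest order of an abelian group of $\F_q$-automorphisms of a curve of genus $g\ge2$. Thus $N_Y(g)\le \#Y(\F_q)\,m_q(g)$.

Frey, Perret and Stichtenoth \cite{fps} proved that $N_Y(g)=O(g/\log g)$. Kresch, Wetherell and Zieve \cite{kwz} showed that for $Y=\PP^1$ this is the true order of magnitude in every genus. Recently Ma, Xing and Xing \cite{mxx} found the optimal constants:
\begin{equation}\label{limsup}
\limsup_{g\to\infty}\frac{m_q(g)\log_q m_q(g)}{g}=2,\qquad
\limsup_{g\to\infty}\frac{N_Y(g)\log_q g}{g}=2\,\#Y(\F_q).
\end{equation}
They ask whether their result persists in every large genus \cite[Question 6.1]{mxx}. This is the abelian counterpart of a question raised in \cite{ehkpwz}, namely whether for square $q$ the Drinfeld--Vl\u adu\c t bound is approached in every large genus. We will see that the abelian question has a negative answer for every $q$ and every $Y$ with a rational point.

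The method is to count genera. In section \ref{ram} we show that a nearly optimal cover has a base of small genus, and that its ramification groups decrease almost as fast as class field theory allows. Few numerical data satisfy these conditions. In section \ref{count} we deduce that for each $\theta>0$ there is an $\eps>0$ such that
$$m_q(g)<(2-\eps)\,\frac{g}{\log_q g}$$
for all but $O(x^\theta)$ of the integers $g\le x$ (Theorem \ref{thin}). A second count uses the fact that the ramification must pay for the base $p$ digits of a number attached to $g$. It gives, for every $\eps>0$,
\begin{equation}\label{typical}
N_Y(g)\le\Bigl(\frac{4}{p-1}+\eps\Bigr)\,\#Y(\F_q)\,\frac{g}{\log_p g}
\end{equation}
for almost all $g$, that is, outside a set of density zero (Theorem \ref{digits}). The constant here is that of \eqref{limsup} divided by $f(p-1)/2$.

In section \ref{build} we construct covers of $\PP^1$ of prescribed genus, and find that \eqref{typical} is asymptotically sharp as $q\to\infty$ through all prime powers (Corollary \ref{sharp}). In large characteristic it is enough to refine the elementary abelian covers of \cite{kwz}. In small characteristic we use groups of higher exponent and share the digits among many branch points. The same covers come within a factor of about $2$ of \eqref{typical} in \emph{every} large genus.

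\section{Ramification in abelian covers}\label{ram}

Let $X\to Y$ be an abelian cover with group $G$ of order $m$. Let $g\ge 2$ be the genus of $X$, let $\gamma$ and $h$ be the genus and class number of $Y$, and put
$$L=(2g-2)/m.$$
At a ramified place of $Y$ of degree $d$, let $e_j$ be the order of the $j$th upper ramification group, for $j=0,1,2,\dots$. Let $c$ be the number of $j$ with $e_j>1$, and put $\rho_j=e_j/e_{j+1}$. The reciprocity map sends the unit filtration onto the ramification filtration \cite[Chapter XV]{serre}, so
$$\rho_0\mid q^d-1,\qquad \rho_j\mid q^d\quad(j\ge1).$$
We call $(d;\rho_0,\dots,\rho_{c-1})$ the \emph{type} of the place, and set
$$\delta=d\sum_{j<c}\Bigl(1-\frac1{e_j}\Bigr),\qquad
w=\sum_{j<c}(d-\log_q\rho_j)\ge0.$$
Below, sums and products with no index run over the ramified places. The Hurwitz and conductor-discriminant formulas, together with $\delta\ge dc/2$, give
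\begin{equation}\label{hurwitz}
L=2\gamma-2+\sum\delta,\qquad \sum dc\le 2(L+2).
\end{equation}
The quotient of $G$ by all its inertia groups belongs to an unramified cover with constant field $\F_q$, so it is a quotient of the degree zero class group of $Y$. Hence
\begin{equation}\label{divides}
m\ \text{ divides }\ h\prod e_0.
\end{equation}

The first inequality of the next lemma is a weak form of \cite[Proposition 3.3]{mxx}.

\begin{lemma}\label{local}
At each ramified place,
$$\delta\ge\log_qe_0-\frac{d}{q^d-1}\qquad\text{and}\qquad
\delta\ge\log_qe_0+\frac w4-5.$$
\end{lemma}

\begin{proof}
Put $w_j=d-\log_q\rho_j$ and $u_j=1/e_{j+1}-1/e_j=(\rho_j-1)/e_j$. Then
$$\delta-\log_qe_0=\sum_{j<c}(w_j-d/e_j),\qquad \sum_{j<c}u_j\le1.$$
Using $e_j\ge\rho_j$ and then the convexity of $t\mapsto q^t$ on $[0,d]$, we get
$$\frac d{e_j}-\frac{d\,u_j}{q^d-1}=\frac{d\,(q^d-\rho_j)}{e_j(q^d-1)}
\le d\,\frac{q^{w_j}-1}{q^d-1}\le w_j.$$
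Summing over $j$ gives the first inequality.

If $\rho_j\le q^{d/3}$, then $d/e_j\le d/2\le 3w_j/4$. Otherwise
$$\frac d{e_j}=\frac{d\,u_j}{\rho_j-1}\le\frac{d\,u_j}{2^{d/3}-1}\le\frac{3u_j}{\log 2}\le5u_j.$$
In both cases $w_j-d/e_j\ge w_j/4-5u_j$, which gives the second.
\end{proof}

We also need to control $\gamma$. Let $B_d(Y)$ be the number of places of $Y$ of degree $d$. Tsfasman \cite{tsf} proved that if $\gamma\to\infty$ along a sequence of curves for which all the limits $\beta_d=\lim B_d/\gamma$ exist, then
$$\sum_{d\ge1}\frac{d\beta_d}{q^{d/2}-1}\le1,\qquad
\lim\frac{\log_qh}{\gamma}=1+\sum_{d\ge1}\beta_d\log_q\frac{q^d}{q^d-1}.$$
We apply this as in \cite[Proposition 3.6]{mxx}, but keep a term that is discarded there.

\begin{lemma}\label{base}
For each integer $\Delta\ge1$ there is a constant $C=C(q,\Delta)$ such that every abelian cover as above satisfies
$$\log_qm\le L-\frac\gamma6+\frac{2(L+2)}{q^\Delta-1}+C.$$
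\end{lemma}

\begin{proof}
Put $\Phi(Y)=\log_qh+\sum_{d\le\Delta}dB_d(Y)/(q^d-1)$. By \eqref{divides}, Lemma \ref{local} and \eqref{hurwitz},
$$\log_qm\le\log_qh+\sum\Bigl(\delta+\frac d{q^d-1}\Bigr)
\le\Phi(Y)+L+2-2\gamma+\frac{2(L+2)}{q^\Delta-1}.$$
So it is enough to bound $\Phi(Y)-11\gamma/6$ from above. If it were unbounded, it would be positive along a sequence with $\gamma\to\infty$. By the Weil bound and a diagonal argument we may assume that the $\beta_d$ exist. Since $\log_q(q^d/(q^d-1))\le d/(q^d-1)$, we would have
$$\lim\frac{\Phi(Y)}\gamma\le1+2\sum_{d\ge1}\frac{d\beta_d}{q^d-1}
\le1+\frac2{\sqrt q+1}\le2\sqrt2-1<\frac{11}6,$$
a contradiction.
\end{proof}

\section{Counting genera}\label{count}

\subsection{A preliminary lemma}

The genus formula involves the types of the ramified places but not their locations. We therefore count multisets, by Rankin's trick.

\begin{lemma}\label{rankin}
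Give each element $\tau$ of a countable set a weight $\omega(\tau)>0$, and suppose that $\sum_\tau q^{-\omega(\tau)}$ converges. Then there are $O(q^W)$ finite multisets of total weight at most $W$.
\end{lemma}

\begin{proof}
Their number is at most $q^W\prod_\tau(1-q^{-\omega(\tau)})^{-1}$, and the product converges.
\end{proof}

\subsection{Groups of nearly maximal order}

Let $0<\eps<1$, let $x$ be large, and put $\Lambda=\log_qx$. Consider an abelian cover $X\to Y$, with $Y$ arbitrary, such that
$$x/2<g\le x,\qquad m\ge(2-\eps)g/\log_qg.$$
Then $L\le(1+\eps)\Lambda$ and $\log_qm\ge\Lambda-O(\log\Lambda)$. Call a quantity attached to such covers \emph{small} if it is at most $\eta\Lambda$ whenever $x$ is large in terms of $q$ and $\eps$, where $\eta=\eta(q,\eps)$ tends to $0$ with $\eps$.

Lemma \ref{base}, with $\Delta$ large, shows that $\gamma$ is small. So is $\log_qh$, because $h\le(\sqrt q+1)^{2\gamma}$. By the Weil bound $Y$ has $O_\Delta(\gamma+1)$ places of degree at most $\Delta$, and by \eqref{hurwitz} at most $2(L+2)/\Delta$ places of larger degree ramify. Letting $\Delta$ grow slowly as $\eps\to0$, we see that the number $r$ of ramified places is small.

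Now let $\iota=h\prod e_0/m$, which is a positive integer by \eqref{divides}. Summing the second inequality of Lemma \ref{local} gives
$$\log_q\iota+\frac14\sum w\le(L+2-\log_qm)+\log_qh+5r.$$
Hence $\log_q\iota$ and $\sum w$ are both small.

The multiset of types, together with $h$ and $\iota$, determines $m$. With $\gamma$ it then determines $g$, by \eqref{hurwitz}. There are at most $x^{3\eta}$ possibilities for $(\gamma,h,\iota)$. To count the multisets, fix $\theta>0$, put $\alpha=\theta/10$, and choose $\beta>1$ with $\zeta(\beta)\le q^{\alpha/2}$, where $\zeta$ is the Riemann zeta function. Give a type the weight $\omega=\alpha dc+\beta w$, so that
$$q^{-\omega}=q^{-\alpha dc}\prod_{j<c}(\rho_j/q^d)^\beta.$$
The sum of $(\rho/q^d)^\beta$ over the divisors $\rho$ of $q^d$, or of $q^d-1$, is at most $\zeta(\beta)$. The sum of $q^{-\omega}$ over all types is therefore at most $\sum_{d,c\ge1}q^{-\alpha dc/2}$, which is finite.

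Our multisets have $\sum dc\le5\Lambda$ and $\sum w\le\eta\Lambda$. By Lemma \ref{rankin} there are $O(x^{\theta/2+\beta\eta})$ of them. Since $\beta$ does not depend on $\eps$, we may choose $\eps$ so that $(\beta+3)\eta\le\theta/2$. Summing over dyadic ranges, we have proved the following.

\begin{thm}\label{thin}
For every $q$ and every $\theta>0$ there is an $\eps>0$ such that only $O(x^\theta)$ integers $g\le x$ satisfy $m_q(g)\ge(2-\eps)g/\log_qg$.
\end{thm}

Taking $\theta<1$ shows that neither upper limit in \eqref{limsup} is a limit.

\begin{cor}
For every $q$, and every curve $Y$ with an $\F_q$-point,
$$\liminf_{g\to\infty}\frac{m_q(g)\log_qm_q(g)}g<2,\qquad
\liminf_{g\to\infty}\frac{N_Y(g)\log_qg}g<2\,\#Y(\F_q).$$
\end{cor}

\subsection{Digit sums}

Now fix $Y$ and a real number $\lambda$ with $0<\lambda<(p-1)/2$. Consider the abelian covers of $Y$ with
$$x/2<g\le x,\qquad m\ge2g/(\lambda\log_pg),$$
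so that $L\le\lambda\log_px$. For large $x$ we have $m\le2x$: this is clear if $L\ge1$, while if $L<1$ then $m\le hq^6$ by \eqref{hurwitz} and \eqref{divides}. Put $k=\lfloor\log_p2x\rfloor$.

We first count the possibilities for $m$ and for the terms with $j=0$ in $\sum\delta$. At each ramified place write $e_0=\rho_0p^s$. Then $s\le fdc$, so $\sum(d+s)=O(\log x)$. Give the triple $(d,\rho_0,s)$ the weight $\alpha(d+s)$. Since $q^d-1$ has $q^{o(d)}$ divisors, Lemma \ref{rankin} applies for every $\alpha>0$. There are thus $x^{o(1)}$ possible multisets of triples. Each determines the integer $h\prod e_0=x^{O(1)}$, so by \eqref{divides} and the divisor bound it leaves $x^{o(1)}$ possibilities for $m$.

For $j\ge1$ the number $e_j$ is a power of $p$ dividing $m$. If we repeat each term $d$ times, the rest of $\sum\delta$ takes the form
$$\sum_{i=1}^\nu(1-p^{-a_i})=\nu-p^{-k}\sum_{i=1}^\nu p^{k-a_i},\qquad 1\le a_i\le k.$$
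This quantity is at most $L+2$, so $\nu=O(k)$. Put $u=\lfloor\sqrt k\rfloor$. The powers $p^{k-a_i}$ with $a_i\le u$ have at most $\nu p^u+1=x^{o(1)}$ possible sums. The remaining powers number at most
$$(L+2)/(1-p^{-u})\le(\lambda+o(1))k.$$
For large $x$ their sum is less than $p^k$, and its base $p$ digits add up to at most $(\lambda+o(1))k$. For any $\xi\in(0,1]$, the number of integers with these two properties is at most
$$\xi^{-(\lambda+o(1))k}(1+\xi+\dots+\xi^{p-1})^k.$$

So $g$ takes at most $x^{H(\lambda)+o(1)}$ values, where
$$H(\lambda)=\inf_{0<\xi\le1}\bigl(\log_p(1+\xi+\dots+\xi^{p-1})-\lambda\log_p\xi\bigr).$$
At $\xi=1$ the expression in parentheses equals $1$, and its derivative with respect to $\log_p\xi$ is $(p-1)/2-\lambda>0$. Hence $H(\lambda)<1$, and we reach our second upper bound.

\begin{thm}\label{digits}
Let $Y$ be a curve over $\F_q$ and let $0<\lambda<(p-1)/2$. At most $x^{H(\lambda)+o(1)}$ integers $g\le x$ occur as the genus of an abelian cover of $Y$ of degree at least $2g/(\lambda\log_pg)$, and $H(\lambda)<1$. In particular, for every $\eps>0$, inequality \eqref{typical} holds for almost all $g$.
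\end{thm}

\section{Constructions}\label{build}

\subsection{Chains}

Let $K=\F_q(y)$. For a place $P$, let $U_P\supset U_P^1\supset\cdots$ be the unit filtration of the completion. If $T$ is a nonempty set of rational places, the ring $O_T$ of functions with poles only in $T$ is a principal ideal domain. Class field theory \cite{at} therefore gives the following. Every continuous surjection
$$\phi\colon\prod_{P\notin T}U_P\to G$$
onto a finite abelian group that kills $O_T^\times$ comes from an abelian cover of $\PP^1$ with group $G$. In this cover $T$ splits completely, so the constant field is $\F_q$, and the upper ramification groups at $P$ are the $\phi(U_P^j)$.

Suppose that $P$ is rational, with uniformizer $\pi$, and let $\mu_1,\dots,\mu_f$ be a basis of $\F_q$ over $\F_p$. Then $U_P^1$ is the direct product of copies of $\Z_p$ generated by the units $1+\mu_i\pi^j$ with $p\nmid j$ (see \cite[II.5.7]{neu} and its proof). The subgroup $U_P^n$ is topologically generated by the powers $(1+\mu_i\pi^j)^{p^v}$ with $jp^v\ge n$.

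Define a \emph{chain} from $t_0$ to $t_c$ to be a sequence of integers $0\le t_0\le\dots\le t_{c-1}<t_c$ whose \emph{jumps} $s_j=t_{j+1}-t_j$, extended by $s_j=0$ for $j\ge c$, satisfy
$$s_0=0,\qquad s_{pj}\le s_j\le f\quad(j\ge1).$$
Its \emph{length} is $c$, and its \emph{value} is $\sum_{j<c}p^{t_j}$. Its \emph{group} is the quotient of $U_P^1$ obtained by reducing the factor generated by $1+\mu_i\pi^j$ modulo $p^u$, where $u=\#\{v\ge0:s_{jp^v}\ge i\}$. By the description above, the image of $U_P^n$ in this group has order $p^{t_c-t_n}$ for $1\le n\le c$.

The next lemma lets us split rational places without changing any ramification group.

\begin{lemma}\label{extend}
For each $V\ge1$ there is an integer $J=J(q,V)\ge1$ with the following property. If $T$ is a nonempty set of rational places, $P\notin T$ is rational, and $G$ is a finite abelian group killed by $p^V$, then every homomorphism $O_T^\times\to G$ extends to a homomorphism $U_P\to G$ that kills $U_P^J$.
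\end{lemma}

\begin{proof}
There are finitely many pairs $(T,P)$, so we may fix one. Write $O_T^\times=\F_q^\times\times E$, where $E$ consists of the units taking the value $1$ at $P$. The group $E$ is free of finite rank, and every map to $G$ kills $\F_q^\times$.

An element of $E$ that is a $p$th power in $U_P^1$ has derivative zero, so it is a $p$th power in $E$. A basis of $E$ is therefore independent modulo $p$th powers in $U_P^1\cong\prod\Z_p$. It follows that, for a suitable finite set of coordinates, the projection $U_P^1\to(\Z/p^V)^{\operatorname{rank}E}$ induces an isomorphism on $E/E^{p^V}$. Choose $J$ so that this projection kills $U_P^J$.
\end{proof}

A \emph{system of height $k$} consists of an abelian group $G$ of order $p^k$, killed by some $p^V$, and finitely many chains ending at $k$ whose groups embed in $G$. We require that the first chain have $t_J=0$, where $J=J(q,V)$; its group is then isomorphic to $G$. We write $\len$ and $\val$ for the total length and total value of the chains.

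\begin{prop}\label{realize}
A system of height $k$ with $r\le q$ chains gives an abelian cover of $\PP^1$ of degree $p^k$, ramified at $r$ rational places and nowhere else, in which the other rational places split completely and
$$\sum\delta=\len-p^{-k}\val.$$
\end{prop}

\begin{proof}
Choose rational places $P_1,\dots,P_r$, and let $T$ consist of the others. The $i$th chain gives a map $\phi_i\colon U_{P_i}\to G$, trivial on $\F_q^\times$, and $\phi_1(U_{P_1}^J)=G$. By Lemma \ref{extend} we can change $\phi_1$ by a map that kills $U_{P_1}^J$ so that $\phi_1+\dots+\phi_r$ kills $O_T^\times$. This changes none of the groups $\phi_1(U_{P_1}^j)$. In the resulting cover $e_j=p^{k-t_j}$ at each $P_i$, and the formula follows.
\end{proof}

\subsection{From residues to genera}

Call a class $R$ modulo $p^k$ \emph{relevant} if $p$ is odd or $R$ is even. Call it \emph{$(r,\lambda)$-good} if there is a system of height $k$ with $\val\equiv R$ and $\len\le\lambda k$ that has at most $r$ chains when $p$ is odd, and at most $r-1$ when $p=2$. We turn good classes into genera by adjoining two covers of prime degree. Quadratic and tame cyclic covers serve a similar purpose in \cite{kwz}.

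\begin{prop}\label{assemble}
Let $r\le q$ and $\lambda,\eps>0$. If every relevant class modulo $p^k$ is $(r,\lambda)$-good for all large $k$, then
$$N_{\PP^1}(g)\ge\Bigl(\frac{2(q+1-r)}\lambda-\eps\Bigr)\frac g{\log_pg}$$
for all large $g$. If the proportion of relevant classes that are $(r,\lambda)$-good tends to $1$, the same inequality holds for almost all $g$.
\end{prop}

\begin{proof}
Let $\ell>q$ be a prime. The splitting field over $K$ of the polynomials $Z^\ell-(y-a)$, for $a\in\F_q$, has constant field of degree dividing $\ell-1$ over $\F_q$. By the Chebotarev theorem \cite[Section 6.4]{fj}, for each large multiple $d$ of $\ell-1$ some place $Q$ of degree $d$ splits completely in it. A character $U_Q\to\Z/\ell$ of order $\ell$ then exists, and it kills $\F_q^\times$ and every $y-a$. We obtain a cyclic cover of degree $\ell$, ramified only at $Q$, in which all rational places split and $\delta=d(1-1/\ell)$.

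Put $\kappa=2$ if $p$ is odd and $\kappa=1$ if $p=2$. Fix $\eta>0$. By the prime number theorem there is a finite set of primes $\ell>q$ such that the numbers $\kappa\ell p^k$ meet $[W/(1+\eta),W]$ for every large $W$. Given a large $g$, choose such a number $m=\kappa\ell p^k$ for
$$W=\frac{2g}{(1+\eta)\lambda\log_pg}.$$
Define a relevant class $R$ by $\ell R\equiv-(2g-2)/\kappa\pmod{p^k}$. Suppose that $R$ is good, and take a corresponding system. Choose $d$ as above, bounded independently of $g$, with $p^kd\equiv-(2g-2)/\kappa\pmod\ell$. Define $z$ by
\begin{equation}\label{zdef}
\frac{2g-2}m=-2+\bigl(\len-p^{-k}\val\bigr)+d\Bigl(1-\frac1\ell\Bigr)+z.
\end{equation}
After multiplying by $\ell p^k$, we see from the two congruences that $z$ is an integer. It tends to infinity with $g$, because $\len\le\lambda\log_pg$.

If $p$ is odd, choose a monic irreducible $F\in\F_q[y]$ of degree $2z$ with $F\equiv1\pmod{y^q-y}$, as we may for large $z$ \cite[Theorem 4.8]{rosen}. All rational places split in $K(\sqrt F)$, and its one ramified place has $\delta=z$. Take the compositum of this cover, the cyclic cover, and the cover of Proposition \ref{realize}.

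If $p=2$, first add to the system the chain $(k-1,\dots,k-1,k)$ of length $2z$. It has group $\Z/2$ and contributes $\delta=z$. Then take the compositum of the cyclic cover and the cover of Proposition \ref{realize}.

In each case the factors have coprime degrees and disjoint branch loci. The compositum has degree $m$, and it has genus $g$ by \eqref{hurwitz} and \eqref{zdef}. It has at least $(q+1-r)m$ rational points, which is enough if $\eta$ is small. This proves the first assertion.

For the second, note that boundedly many pairs $(\ell,k)$ are used for $x/2<g\le x$, and that each has $p^k\le x$ and $k\to\infty$ with $x$. For each pair, a given class $R$ arises from $O(x/p^k)$ values of $g$. So only $o(x)$ values of $g$ lead to a class that is not good.
\end{proof}

\subsection{Elementary abelian groups}

For odd $p$ the following is essentially \cite[Lemma 2.3]{kwz}, arranged so that the typical length can be read off.

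\begin{lemma}\label{crude}
Let $0\le a<b$ and $J\ge1$. Let $R$ be a class modulo $p^b$ that is divisible by $p^a$, and by $2^{a+1}$ if $p=2$. There are two chains from $a$ to $b$ (one if $p=2$), each with group $(\Z/p)^{b-a}$, whose total value is congruent to $R$ and the first of which has $t_J=a$. Their total length is at most $(p+3)(b-a)+pJ$.

If $a=0$, and $J$ and $\lambda>(p+7)/2$ are fixed, the total length is at most $\lambda b$ for a proportion of such $R$ tending to $1$ as $b\to\infty$.
\end{lemma}

\begin{proof}
Consider a sequence ending at $b$ in which each $t\in[a,b)$ occurs $u_t\ge1$ times. Its nonzero jumps equal $1$ and occur at the indices $u_a+\dots+u_t-1$. It is thus a chain with group $(\Z/p)^{b-a}$, provided that no partial sum $u_a+\dots+u_t$ is $1$ modulo $p$.

Begin the first chain with $pJ$ copies of $a$, and write
$$R-Jp^{a+1}\equiv\sum_{a\le t<b}n_tp^t\pmod{p^b}.$$
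For odd $p$ this can be done uniquely with $4\le n_t\le p+3$. For each $t$ in turn, give $1$, $2$ or $3$ copies of $t$ to the first chain, and the rest of the $n_t$ copies to the second. Each chain rules out at most one of the three choices. For $p=2$ it can be done uniquely with $n_t\in\{2,4\}$ and $n_{b-1}=2$, and we give all copies to one chain.

The total length is $pJ+\sum_tn_t$. As $R$ varies, every permitted sequence $(n_t)$ occurs exactly once. The last assertion now follows from the law of large numbers.
\end{proof}

With $a=0$, $b=k$ and $J=J(q,1)$, these chains form a system with group $(\Z/p)^k$. Proposition \ref{assemble} with $r=2$ gives lower bounds over every finite field.

\begin{thm}\label{every}
For every $q$ and every $\eps>0$,
\begin{align*}
N_{\PP^1}(g)&\ge\Bigl(\frac{2(q-1)}{p+3}-\eps\Bigr)\frac g{\log_pg}&&\text{for all large }g,\\
N_{\PP^1}(g)&\ge\Bigl(\frac{4(q-1)}{p+7}-\eps\Bigr)\frac g{\log_pg}&&\text{for almost all }g.
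\end{align*}
\end{thm}

For comparison, the proof in \cite{kwz} gives the constant $2/(p(p+3))$ in the first line when $p$ is odd.

\subsection{Groups of higher exponent}

For odd $p$, Lemma \ref{crude} spends four more entries on each digit than Theorem \ref{digits} requires. This loss, and the similar one for $p=2$, matters when $p$ is small. We now remove it for large $f$. The difficulty is the condition $s_{pj}\le s_j$, which we meet by making the size of $s_j$ depend on the power of $p$ dividing $j$.

\begin{prop}\label{fine}
Fix $p$ and $0<\eps<1$. There are $r$ and $f_0$ such that the following holds for each $f\ge f_0$. For large $k$, every relevant class modulo $p^k$ is $(r,p-1+\eps)$-good, and the proportion that are $(r,(p-1)/2+\eps)$-good tends to $1$.
\end{prop}

\begin{proof}
Choose integers $B\ge1$ and $V\ge2$ such that
\begin{equation}\label{BV}
\frac{\lambda_0+2/B}{1-2p^{-V}}\le\lambda_0+\frac\eps4
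\qquad\text{for }\lambda_0=p-1\text{ and }\lambda_0=\frac{p-1}2.
\end{equation}
Put $\sigma_v=(p(B+1))^{V-1-v}$ for $1\le v<V$, and $A=B\sigma_1$. Let $M$ be a multiple of $2\sigma_1p^A$, so large that
$$\frac M{2p}-1\ge A,\qquad\frac{p^{V+1}(p+3)VA}M\le\frac\eps4.$$
Put $r=2M+4$, and assume that $f\ge6BM$ and $4p^V/f\le\eps/4$. For large $k$ set
$$b=\lceil Apk/M\rceil,\qquad a=Vb,\qquad G=(\Z/p^V)^b\times(\Z/p)^{k-a}.$$
Then $b\ge A$ and $2a\le k$. Let the integer $R$ represent a relevant class. We match its low, middle and top digits in that order. Implied constants are independent of $k$ and $R$.

\smallskip
\noindent\textbf{The low digits.}
Lemma \ref{crude}, with $J=J(q,V)$, gives one or two chains from $0$ to $a$ whose total value is $R$ modulo $p^a$. We prolong each of them to a chain from $0$ to $k$ with group $G$.

Let $c$ be the length of the chain, and write $G\cong(\Z/p)^a\times G'$. To each cyclic factor of $G'$ assign an index $j$ prime to $p$ with $c\le j\le c+2k/f+1$, using no index more than $f$ times. If the factor has order $p^u$, add $1$ to each of $s_j,s_{pj},\dots,s_{p^{u-1}j}$. The result is a chain with group $G$. Its first $c$ entries are unchanged and its other entries are at least $a$, so its value modulo $p^a$ is unchanged.

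The prolonged chains depend only on $R$ modulo $p^a$, and their total length is at most
$$p^V\bigl((p+3)a+4k/f\bigr)+O(1)\le\eps k/2+O(1).$$
Let $R'$ be $R$ minus their total value. Then $p^a\mid R'$.

\smallskip
\noindent\textbf{The middle digits.}
We build $2M$ sequences, arranged in two teams of $M$. Each begins with $t_0=t_1=a-A$. Since $p^A\mid M$, these entries contribute a multiple of $p^a$ to the total value.

Further entries are drawn from a nondecreasing stream of integers, which we call tokens. The stream has $n_t$ tokens equal to $t$ for each $t\ge a$, where $n_t$ is specified below. The teams take turns. Suppose that at the start of a turn each sequence of the active team has $j$ entries.
\begin{itemize}
\item If $p\nmid j$, the team takes the next $M$ tokens, one for each sequence.
\item If $p^v$ exactly divides $j$, with $1\le v<V$, the team takes the next $2M$ tokens and cuts them into runs of $2\sigma_v$. In each run the $i$th token is paired with the $(i+\sigma_v)$th, for $1\le i\le\sigma_v$. Each sequence receives one pair, in order.
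\item When half the tokens of the turn have been taken, we inspect the idle team. If the number of entries in each of its sequences is divisible by $p^V$, each receives two extra entries equal to the token just taken.
\end{itemize}
Because of the third rule, no team starts a turn with $p^V\mid j$. Entries $t_j$ and $t_{j+1}$ with $p\mid j$ always arrive together.

We take $1\le n_t\le p$ if $B\mid t$, and $0\le n_t\le p-1$ otherwise. Within this range $n_t$ is fixed by one requirement: once the tokens equal to $t$ have been taken, the total value of all entries so far must be $R'$ modulo $p^{t+1}$. Extra entries equal to $t$ do not disturb this, since they come in batches of $2M$ and $p\mid M$.

There are at most $p$ tokens of each size, and consecutive tokens differ by at most $B$. So two tokens that are $\sigma$ steps apart in the stream differ by at least $\sigma/p-1$ and at most $B\sigma$.

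Keep the turns whose tokens are all less than $k$, with the extra entries made during them, and end each sequence with $k$. All discarded entries are at least $k-2BM$. The total value is therefore $R'$ modulo $p^{k-2BM}$.

We check that the sequences are chains. If $p^V\mid j$ then $s_j=0$. If $p^v$ exactly divides an index $j<c$, with $1\le v<V$, then
$$\sigma_v/p-1\le s_j\le B\sigma_v\le A,$$
and $\sigma_v/p-1\ge B\sigma_{v+1}$ when $v\le V-2$. The jump $s_1$ lies between $A$ and $A+4BM\le f$. The last jump has index prime to $p$ and is at most $6BM$. Every other jump with index prime to $p$ is the difference of two tokens between $M/2$ and $6M$ steps apart, so it lies between $A$ and $6BM$. Thus $s_{pj}\le s_j\le f$ for all $j\ge1$.

The group of each chain is killed by $p^V$. At most $pk/M$ turns are kept, so the number of its cyclic factors of order greater than $p$ is
$$\sum_{p\nmid j}s_{pj}\le Apk/M\le b.$$
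In all it has at most $k-a+A\le k-a+b$ cyclic factors. Hence it embeds in $G$.

A chain of length $c$ has at most $2(cp^{-V}+1)$ initial or extra entries. The $2M$ chains therefore have total length at most
$$\frac1{1-2p^{-V}}\sum_{a\le t<k}n_t+O(1).$$
The sum is always at most $(p-1+2/B)k$. Moreover, if $R$ is fixed modulo $p^a$, then $(n_t)_{a\le t<k}$ runs exactly once through all permitted sequences as $R$ varies modulo $p^k$. Indeed, $n_a,\dots,n_{t-1}$ determine all entries less than $t$, after which the choices of $n_t$ correspond to the choices of the next digit of $R'$. By the law of large numbers, the sum is at most $((p-1)/2+2/B)k$ for a proportion of classes tending to $1$. By \eqref{BV}, the total length is at most $(\lambda_0+\eps/4)k+O(1)$, with $\lambda_0=p-1$ for all classes and $\lambda_0=(p-1)/2$ for almost all.

\smallskip
\noindent\textbf{The top digits.}
What remains of $R$ is divisible by $p^{k-2BM}$. Lemma \ref{crude} matches it modulo $p^k$ with one or two chains from $k-2BM-1$ to $k$. These have bounded length, and their groups embed in $G$ for large $k$.

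Altogether we have a system of height $k$ with $\val\equiv R$ and
$$\len\le(\lambda_0+3\eps/4)k+O(1).$$
It has $2M+4$ chains if $p$ is odd and $2M+2$ if $p=2$.
\end{proof}

For large $p$ we now use Theorem \ref{every}. For each of the finitely many remaining $p$, and large $f$, we use Propositions \ref{fine} and \ref{assemble}; here $r$ does not depend on $f$, so $(q+1-r)/q\to1$. Theorem \ref{digits} supplies the matching upper bound, and we conclude:

\begin{cor}\label{sharp}
For every $\eps>0$ there is a $q_0$ such that, for every prime power $q\ge q_0$,
$$(4-\eps)\,\frac q{p-1}\cdot\frac g{\log_pg}\ \le\ N_{\PP^1}(g)\ \le\
(4+\eps)\,\frac q{p-1}\cdot\frac g{\log_pg}$$
for almost all $g$. With $2-\eps$ in place of $4-\eps$, the lower bound holds for all large $g$.
\end{cor}

\noindent\textbf{Remark.}
We have not determined the exact value of $\liminf N_{\PP^1}(g)\log_pg/g$. For large $q$ the corollary locates it only within a factor of about $2$, and it is open whether some rare genera do worse than the typical one. Our counts depend on the commutativity of the group, and do not decide the question of \cite{ehkpwz} for arbitrary curves.

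\subsection{An example}

Take $q=101$, and consider the ratio $N_{\PP^1}(g)\log_{101}g/g$. By \eqref{limsup} its upper limit is $204$. By Theorems \ref{digits} and \ref{every} it lies between $3.7$ and $4.1$ for almost all $g$, and it exceeds $1.9$ for all large $g$.

\end{document}
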